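# Universal geometric criticality in driven Jaynes–Cummings and Tavis–Cummings models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonantly driven cavity containing one qubit loses its photon blockade at a critical drive, where the quantum geometric tensor of its eigenstates has been found to diverge. We obtain this tensor in closed form for every eigenstate and prove that its divergence is universal. The qubit can be replaced by any finite resonant emitter with a nonzero critical drive, for example any odd number of identical qubits. The collapsing levels, the critical exponents and the critical amplitudes are then those of a single qubit, although no exact solution for the bright states is available. The proof rests on an exact congruence between the driven Hamiltonian and a direct sum of undriven Jaynes–Cummings models. We also find the first emitter-dependent correction to the levels, and show that the dark states of any such emitter, including an even number of qubits, obey one universal law at each successive collapse.

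## I. INTRODUCTION

The quantum geometric tensor (QGT) describes how an eigenstate responds to a change of its Hamiltonian. Its real part is the quantum metric [1], and its imaginary part gives the Berry curvature [2]. Both become singular at a quantum phase transition, and their exponents characterize the transition without an order parameter [3].

The driven Jaynes–Cummings model (JCM) has such a critical point with only one qubit and one mode. Its bright levels $\pm\sqrt n\,\Omega(1-\eta^2)^{3/4}$ collapse onto the dark level as the drive $\eta$ approaches 1 [4], and the photon blockade breaks down [5]. Chen *et al.* [6] plotted the QGT of the dark state and five bright states. They observed that it diverges, most strongly for the bright states, but gave no exponents or amplitudes. The Fisher information of the field in the dark state was then calculated in Ref. [7].

Less is known for several qubits. Milburn and Alsing [8] found a squeezed zero-energy state of the driven Tavis–Cummings model. Karmstrand *et al.* [9] showed that its levels collapse in stages. They noted that the one-qubit solution does not carry over, and computed the spectrum numerically. Pagel *et al.* [10] fitted the $3/4$ power law to numerical emission spectra of a few emitters. To our knowledge, neither this law nor the critical geometry has been derived beyond one qubit.

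Here we derive both. With $s=\sqrt{1-\eta^2}$, the metric components $\mathcal G_{\eta\eta}$, $\mathcal G_{\phi\phi}$ and the curvature $\mathcal B_{\eta\phi}$ diverge as $s^{-4}$, $s^{-2}$ and $s^{-3}$ for dark and bright states alike. The bright amplitudes exceed the dark ones by the factors $1+7n^2$, $(3+26n^2)/2$ and $10n$. The exact one-qubit tensor is given in Eqs. (19) and (20), and the results for general emitters are Eqs. (15), (16), (26) and (27). Our starting point is the Lorentz boost that solves the Dirac equation in crossed fields [11] and the driven JCM [12]. A single boost cannot remove the drive for a larger emitter, so we use a different one for each collapse point.

## II. EIGENSTATES AND EIGENENERGIES OF THE DRIVEN MODELS

Consider an emitter with a finite-dimensional state space $V$, a Hermitian excitation number $K$ and a lowering operator $L$, with $[K,L]=-L$. On resonance ($\hbar=1$),

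$$H=\Omega\left[a^\dagger L+aL^\dagger+\eta\,(a^\dagger e^{-i\phi}+ae^{i\phi})/2\right].\tag{1}$$

The JCM has $L=\sigma_-$. Qubits with relative couplings $\kappa_j$ have $L=\sum_j\kappa_j\sigma_-^{(j)}$, and resonant multilevel ladders are included as well.

Put $a=(x+ip)/\sqrt2$ and $N=(x^2+p^2)/2+K$. Since $H(\phi)=e^{-i\phi N}H(0)e^{i\phi N}$, it suffices to study $\phi=0$, where

$$h\equiv\sqrt2H/\Omega=x(X+\eta)-pY,\qquad X=L+L^\dagger,\quad Y=i(L-L^\dagger).\tag{2}$$

Conjugation by $e^{i\pi K}$ reverses $X$, so its spectrum is symmetric. Let $v_1,\dots,v_M$ be an orthonormal eigenbasis of its negative subspace, with $Xv_k=-\mu_kv_k$. We call the $\mu_k$ *thresholds*. For qubits they are the positive values of $\sum_j\pm\kappa_j$, which for identical qubits are the collapse points of Ref. [9].

Below, $\chi_m$ are the Hermite functions and $(U_\lambda f)(x)=\lambda^{1/4}f(\sqrt\lambda\,x)$. The inverse of a self-adjoint operator is taken to vanish on its kernel.

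### A. Dark states

The commutation relation gives

$$e^{\theta K}Xe^{-\theta K}=X\cosh\theta+iY\sinh\theta,\qquad e^{-\theta K}Ye^{\theta K}=Y\cosh\theta+iX\sinh\theta.\tag{3}$$

For $0<\eta<\mu_k$, define $\cosh\theta_k=\mu_k/\eta$, $\lambda_k=\tanh\theta_k$ and $w_k^\pm=e^{\pm\theta_kK}v_k$. Then

$$(X+\eta)w_k^\pm=\mp i\lambda_kYw_k^\pm .\tag{4}$$

Hence $h$ annihilates the linearly independent states

$$d_k=w_k^-\otimes U_{\lambda_k}\chi_0\qquad(\mu_k>\eta).\tag{5}$$

There are no other dark states. By Eq. (3),

$$\det(X+\eta+izY)=\eta^{\dim\ker X}\prod_k\left[\eta^2-\mu_k^2(1-z^2)\right],$$

which is not identically zero. The Weierstrass normal form of a regular matrix pencil [13] therefore splits $h\psi=0$ into two systems. One is $x\psi=Z\psi'$ with $Z$ nilpotent, and it has no nonzero square-integrable solution. The other is $\psi'=xW\psi$, where the eigenvalues of $W$ are the zeros of the determinant. Its solutions $e^{x^2W/2}\psi(0)$ include one normalizable solution for each zero with $\mathrm{Re}\,z<0$, that is, for each $\mu_k>\eta$.

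We write $P_0$ for the projector on the dark states and $\Pi=1-P_0$.

### B. Congruence to undriven models

Now assume that $X$ is invertible and $0<\eta<\eta_c\equiv\min_k\mu_k$. Invertibility holds for any odd number of identical qubits, and for any number of qubits with generic couplings.

If $(X+\eta)w=zYw$ and $(X+\eta)w'=z'Yw'$, Hermiticity gives $(z-z'^*)\,w'^\dagger Yw=0$. Among the $w_k^\pm$, this leaves only pairs with equal thresholds and opposite signs. For these we use Eq. (3), together with the fact that $Y=-i[K,X]$ has no matrix elements within an eigenspace of $X$. The result is

$$w_l^{\pm\dagger}Yw_k^\pm=0,\qquad w_l^{-\dagger}Yw_k^+=-i\mu_k\sinh\theta_k\,\delta_{kl}.\tag{6}$$

In particular, the $2M$ vectors $w_k^\pm$ form a basis of $V$. For pairs of functions $(f,g)$, define

$$S_k(f,g)=\cosh(\theta_kK)v_k\otimes U_{\lambda_k}f+\sinh(\theta_kK)v_k\otimes U_{\lambda_k}g .$$

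The map $S=\bigoplus_kS_k$ is bounded and invertible, and Eqs. (4) and (6) yield

$$S_l^\dagger hS_k=\delta_{kl}\,\omega_kD,\qquad D=\begin{pmatrix}-y&\partial_y\\-\partial_y&y\end{pmatrix},\qquad\omega_k=\tfrac12\mu_k\sqrt{\lambda_k}\sinh\theta_k .\tag{7}$$

The operator $D$ is the undriven JCM. In the components $(f\pm g)/\sqrt2$ it is off-diagonal, with entries $-(y\pm\partial_y)$. Its kernel is spanned by $(\chi_0,-\chi_0)$. Its other eigenvalues are $\sigma\sqrt{2n}$, with $n\ge1$ and $\sigma=\pm1$, and their eigenvectors are

$$f_{n\sigma}=(\chi_{n-1}-\sigma\chi_n)/\sqrt2,\qquad g_{n\sigma}=(\chi_{n-1}+\sigma\chi_n)/\sqrt2 .$$

Although $S$ is not unitary, Eq. (7) determines the inverse of $h$ exactly:

$$h^{-1}=\Pi\sum_k\omega_k^{-1}S_kD^{-1}S_k^\dagger\,\Pi .\tag{8}$$

Indeed, if $\psi\perp\ker h$, then $S^\dagger\psi$ is orthogonal to the kernel of $\bigoplus_k\omega_kD$, so $h$ applied to the right side returns $\psi$. The inverse is compact, and the spectrum is discrete.

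For one qubit, let $\sigma_x|\pm\rangle=\pm|\pm\rangle$, $\sigma_z|-\rangle=|+\rangle$ and $K=\sigma_z/2$. With $\tau=\tanh(\theta/2)=\sqrt{(1-\eta)/(1+\eta)}$, the eigenvalue problem becomes

$$D(f,g)=\varepsilon\,(f,\tau^2g).\tag{9}$$

Shifting $y$ by $\varepsilon(1-\tau^2)/2$ turns this into the eigenvalue problem of $D$, with eigenvalue $\varepsilon(1+\tau^2)/2$. We recover the solution of Ref. [4]: $E_{n\sigma}=\sigma\Omega\sqrt n\,s^{3/2}$, and

$$\psi_{n\sigma}(x)=s^{1/4}\left[\gamma_+f_{n\sigma}(z)|-\rangle+\gamma_-g_{n\sigma}(z)|+\rangle\right],\qquad z=\sqrt s\,x+\sigma\eta\sqrt{2n},\tag{10}$$

where $\gamma_\pm=\sqrt{(1\pm\eta)/2}$. The dark state is $(\gamma_+|-\rangle-\gamma_-|+\rangle)\otimes U_s\chi_0$.

### C. The critical limit for a general emitter

Rescale $L$ so that $\eta_c=1$, and let $s\to0$. We call a block *critical* if $\mu_k=1$. The critical $v_k$ span a space $V_c$ of dimension $d$, and these blocks have $\lambda_k=s$ and $\omega_k=\omega\equiv s^{3/2}/(2\eta)$. All $O(\cdot)$ estimates are for a fixed emitter and a fixed level index.

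Set $y=\sqrt s\,x$ and $\|\Xi\|_m=\|(1+|y|)^m\Xi\|$. For $V_c$-valued functions, let $Jf=U_sf$. Let $\pi_0$ be the projector on $\chi_0$, and $\pi_\perp=1-\pi_0$. We shall compare

$$R=\omega h^{-1}\qquad\text{with}\qquad R_0=\pi_\perp(D^{-1})_{11}\pi_\perp .$$

The second operator is compact and does not involve the emitter. From the kernel of $D$ we obtain the rule

$$D(f,g)=(q,0)\quad\Longrightarrow\quad\pi_0q=0,\quad R_0q=\pi_\perp f.\tag{11}$$

Conversely, $R_0f=f/\varepsilon$ implies $D(f,g)=\varepsilon(f,0)$ for some $g$, which is Eq. (9) at $\tau=0$. The nonzero eigenvalues of $R_0$ are thus $1/\varepsilon_{n\sigma}$, with eigenfunctions $F_{n\sigma}v$ for $v\in V_c$, where

$$\varepsilon_{n\sigma}=2\sigma\sqrt{2n},\qquad F_{n\sigma}(y)=f_{n\sigma}\big(y+\sigma\sqrt{2n}\big).\tag{12}$$

*Bounds on $D^{-1}$.* A right inverse of $y+\partial_y$ is $q\mapsto\int_0^ye^{(y'^2-y^2)/2}q(y')\,dy'$. Projecting out $\chi_0$ adds a kernel bounded by $Ce^{-(y^2+y'^2)/2}$. The other entry of $D^{-1}$ is the adjoint of this one, so

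$$|D^{-1}(y,y')|\le Ce^{-|y^2-y'^2|/2}.\tag{13}$$

With $u=\big||y|-|y'|\big|$, we have $|y^2-y'^2|\ge u^2$ and $(1+t|y|)/(1+t|y'|)\le1+u$ for $0<t\le1$. Also, $\int e^{-|y^2-y'^2|/4}dy'\le C/(1+|y|)$. The Schur test then bounds $(1+t|y|)^{m+1}D^{-1}(1+t|y|)^{-m}$ uniformly in $t$. Equation (13) further shows that $D^{-1}$ maps polynomially weighted $L^1$ boundedly into $L^2$ with the same weight.

We apply the Schur bound to each block of Eq. (8), with $t=\sqrt{s/\lambda_k}$. Noncritical blocks carry the factor $\omega/\omega_k=O(s^{3/2})$. Critical blocks have $\theta_k=O(s)$, so $S_k(f,g)=J(fv_k)+O(s)$. The operator $(1+|y|)^mP_0$ is uniformly bounded, by Eq. (5). Therefore

$$R=\Pi J(D^{-1})_{11}J^\dagger\Pi+O(s),\tag{14}$$

where the first term is $O(1)$ and the second is $O(s)$ as maps from $\|\cdot\|_m$ to $\|\cdot\|_{m+1}$.

*The noncritical dark states.* These states remain at zero energy while the gap closes, so their admixture must be tracked. Let $\mathcal N$ be their span. For a $V_c$-valued Schwartz function $f$, write $\Xi\simeq_mf$ if

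$$\Xi=Jf+\Delta+r,\qquad\Delta\in\mathcal N,\quad\|\Delta\|=O(s^{1/4}),\quad\|r\|_m=O(s^{1/2}).$$

This relation has four properties.

- **(i)** If $\Xi\simeq_0f$ and $\Xi'\simeq_0f'$, then $\langle\Xi|\Xi'\rangle=\langle f|f'\rangle+O(s^{1/2})$.
- **(ii)** If $\Xi\simeq_mf$, then $y^j\Xi\simeq_{m-j}y^jf$ for $1\le j\le m$.
- **(iii)** If $\Xi\simeq_mf$, then $P_0\Xi\simeq_m\pi_0f$.
- **(iv)** If $\Xi\simeq_mf$, then $R\Xi\simeq_{m+1}R_0f$.

To prove them, note that the noncritical $d_k$ converge to linearly independent Gaussians of fixed width in $x$, whereas $|Jf(x)|=O(s^{1/4})$. Hence $\langle\Delta|Jf\rangle=O(s^{1/2})$ and $\|y^j\Delta\|_m=O(s^{3/4})$, which gives (i) and (ii).

The critical dark states are $d_k=J(\chi_0v_k)+O(s)$ in every weighted norm. The Gram matrix $\Gamma_{kl}=\langle d_k|d_l\rangle$ thus has a critical block $1+O(s)$, off-diagonal blocks $O(s^{1/4})$, and a uniformly invertible noncritical block. In $P_0Jf=\sum_{kl}d_k(\Gamma^{-1})_{kl}\langle d_l|Jf\rangle$, the critical coefficients are therefore $\langle\chi_0v_k|f\rangle+O(s^{1/2})$ and the others are $O(s^{1/4})$. This gives (iii).

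For (iv), $R\Delta=0$, and $Rr$ is controlled by Eq. (14). By (iii), $\Pi Jf=J\pi_\perp f+\Delta'+O(s^{1/2})$ in every weighted norm, with $\Delta'\in\mathcal N$ of norm $O(s^{1/4})$. The function $J^\dagger\Delta'$ has weighted $L^1$ norms $O(s^{1/2})$. Hence $(D^{-1})_{11}J^\dagger\Pi Jf=(D^{-1})_{11}\pi_\perp f+O(s^{1/2})$ in every weighted norm. Applying $\Pi J$ and using (iii) again proves (iv).

*The collapsing levels.* By (iii), $\Pi J-J\pi_\perp$ tends strongly to zero. Since $D^{-1}$ is compact, Eq. (14) gives $\|R-JR_0J^\dagger\|\to0$. For small $s$, exactly $d$ eigenvalues of $R$ therefore lie near each given $1/\varepsilon_{n\sigma}$, at a fixed distance from the rest of the spectrum. Let $P$ be their spectral projector, and abbreviate $F=F_{n\sigma}$ and $\varepsilon_*=\varepsilon_{n\sigma}$.

For a unit vector $v\in V_c$, put $\Phi_v=\Pi J(Fv)$. By (iii) and (iv), $(R-1/\varepsilon_*)\Phi_v\simeq_00$. This vector is orthogonal to $\mathcal N$, so its norm is $O(s^{1/2})$. Thus $P\Phi_v=\Phi_v+O(s^{1/2})$, and by (i) these vectors span the range of $P$.

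Each normalized eigenvector $\Psi$ in this range, with $R\Psi=\Psi/\varepsilon$, consequently has $\varepsilon=\varepsilon_*+O(s^{1/2})$ and $\Psi\simeq_0Fv$ for some unit $v$. Applying (iv) twice to $\Psi=\varepsilon R\Psi$ improves the second statement. With $E=\Omega\omega\varepsilon/\sqrt2$, we conclude that

$$\boxed{\,E_{n\sigma}=\sigma\Omega\sqrt n\,s^{3/2}\left[1+O(s^{1/2})\right],\qquad\Psi\simeq_2F_{n\sigma}v.\,}\tag{15}$$

There are $d$ such levels for each $(n,\sigma)$. They exhaust the nonzero spectrum in any window $|E|\le C\Omega s^{3/2}$ once $s$ is small.

*The first correction.* Take $d=1$, and let $q=J^\dagger P_0J(Fv)$ and $\rho=\|P_0J(Fv)\|^2$. The proof of (iii) gives $\|q\|_{L^1}=O(s^{1/2})$ and $\rho=O(s^{1/2})$. Since $\Phi_v$ is orthogonal to the critical dark state, $\pi_0J^\dagger\Phi_v=O(s)$. Equation (14) and the boundedness of the kernel (13) now give

$$\langle\Phi_v|R|\Phi_v\rangle=\langle Fv-q|R_0|Fv-q\rangle+O(s)=(1-2\rho)/\varepsilon_*+O(s).$$

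Moreover $\|\Phi_v\|^2=1-\rho$. The isolated eigenvalue differs from the Rayleigh quotient by the order of the squared residual, which is $O(s)$. Hence $\varepsilon=\varepsilon_*[1+\rho+O(s)]$.

A noncritical overlap is $\langle d_k|J(Fv)\rangle=s^{1/4}F(0)\,b_k+O(s^{3/4})$, where $b_k=\int d_k(x)^\dagger v\,dx$. We obtain

$$\boxed{\,E_{n\sigma}=\sigma\Omega\sqrt n\,s^{3/2}\left[1+\mathcal C\,F_{n\sigma}(0)^2\,s^{1/2}+O(s)\right],\qquad\mathcal C=b^\dagger\Gamma_{\mathcal N}^{-1}b.\,}\tag{16}$$

Here $\Gamma_{\mathcal N}$ is the Gram matrix of the noncritical dark states, and both $b$ and $\Gamma_{\mathcal N}$ are evaluated at $\eta=1$.

For one qubit $\mathcal C=0$. For three identical qubits in the symmetric sector, the thresholds are 1 and 3. The noncritical state has $\lambda=\sqrt8/3$, and its normalized spin part has squared overlap $4/9$ with $v$. Thus $\mathcal C=\frac89\sqrt{\pi/\lambda}$. Since $F_{1\sigma}(0)^2=e^{-2}/(2\sqrt\pi)$, the coefficient of $s^{1/2}$ for $n=1$ is $\frac49e^{-2}(9/8)^{1/4}\approx0.062$. The error exponent for the energies in Eq. (15) is therefore sharp.

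## III. CRITICAL QGT

For a spectral projector $P$ with orthonormal eigenvectors $\Psi_a$, the QGT is [1,14]

$$Q^{ab}_{\alpha\beta}=\big\langle(\partial_\alpha P)\Psi_a\big|(\partial_\beta P)\Psi_b\big\rangle,\qquad\alpha,\beta\in\{\eta,\phi\}.$$

For a single state it reduces to $Q_{\alpha\beta}=\mathcal G_{\alpha\beta}-\frac i2\mathcal B_{\alpha\beta}$. It is independent of $\phi$, and $(\partial_\phi P)\Psi=-i(1-P)N\Psi$. For a nondegenerate state with a real wave function, it follows that

$$\mathcal G_{\eta\eta}=\|\partial_\eta\psi\|^2,\qquad\mathcal G_{\phi\phi}=\mathrm{Var}\,N,\qquad\mathcal G_{\eta\phi}=0,\qquad\mathcal B_{\eta\phi}=\partial_\eta\langle N\rangle.\tag{17}$$

### A. Exact tensor for one qubit

We drop the labels on $f_{n\sigma}$ and $g_{n\sigma}$. In the state (10), a real symmetric field operator $O$ has the average

$$\langle O\rangle=\tfrac12\left(O_{n-1,n-1}+O_{nn}\right)-\sigma\eta\,O_{n-1,n},\tag{18}$$

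with matrix elements taken between the $\chi_m(z)$. Let $\hat b=(z+\partial_z)/\sqrt2$ and $\Lambda=z\partial_z+\frac12=(\hat b^2-\hat b^{\dagger2})/2$. The derivative $\partial_\eta$ acts on the field factors as the antisymmetric operator

$$\mathcal A=\frac{-\eta\Lambda+\sigma\sqrt{2n}\,(2-\eta^2)\,\partial_z}{2s^2}.$$

The amplitudes $\gamma_\pm$ contribute $1/(4s^2)$, so $\mathcal G_{\eta\eta}=1/(4s^2)+\langle\mathcal A^\dagger\mathcal A\rangle$. Equation (18) gives

$$\langle\Lambda^\dagger\Lambda\rangle=\frac{n^2+1}2,\qquad\langle\partial_z^\dagger\partial_z\rangle=n,\qquad\langle\Lambda^\dagger\partial_z+\partial_z^\dagger\Lambda\rangle=-\frac{\sigma\eta\,n^{3/2}}{\sqrt2}.$$

Next, $N=T+\eta^2n/s+\sigma_z/2$, where

$$T=A\big(\hat b^\dagger\hat b+\tfrac12\big)+B\big(\hat b^2+\hat b^{\dagger2}\big)-C\big(\hat b+\hat b^\dagger\big),\qquad A=\frac{2-\eta^2}{2s},\quad B=\frac{\eta^2}{4s},\quad C=\frac{\sigma\eta\sqrt n}{s}.$$

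The required moments are

$$\langle T\rangle=An+\sigma\eta C\sqrt n,\qquad\langle\sigma_z\rangle=0,\qquad\langle T\sigma_z\rangle=s\langle f|T|g\rangle=-sA/2,$$

$$\langle T^2\rangle=A^2\big(n^2+\tfrac14\big)+2B^2(n^2+1)+2nC^2+2\sigma\eta C(A+B)n^{3/2}.$$

In particular, $\langle N\rangle=n(2+3\eta^2)/(2s)$. Substitution in Eq. (17) gives, for both members of every bright doublet,

$$\boxed{\begin{aligned}\mathcal G_{\eta\eta}&=\frac{2-\eta^2+n^2(16-11\eta^2+2\eta^4)}{8s^4},\\ \mathcal G_{\phi\phi}&=\frac{\eta^2\left[4-\eta^2+2n^2(16-3\eta^2)\right]}{16s^2},\\ \mathcal B_{\eta\phi}&=\frac{n\eta(8-3\eta^2)}{2s^3}.\end{aligned}}\tag{19}$$

As a check, first-order perturbation theory at $\eta=0$ gives $\mathcal G_{\eta\eta}=(1+8n^2)/4$, in agreement with Eq. (19).

The dark state is a product, so the qubit and field contributions add. It has $\langle N\rangle=\eta^2/(4s)$ and

$$\mathcal G_{\eta\eta}=\frac1{4s^2}+\frac{\eta^2}{8s^4},\qquad\mathcal G_{\phi\phi}=\frac{\eta^2}4+\frac{\eta^4}{8s^2},\qquad\mathcal B_{\eta\phi}=\frac{\eta(2-\eta^2)}{4s^3}.\tag{20}$$

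The second term of $\mathcal G_{\eta\eta}$ is one quarter of the Fisher information found in Ref. [7]. The stronger divergence of the bright states seen in Ref. [6] is thus a difference of amplitude, with no change of exponent.

Reference [6] also plots the Bures metrics of the two subsystems. These follow from $d\ell^2=\frac12\sum_{ij}|\langle i|d\varrho|j\rangle|^2/(\varrho_i+\varrho_j)$ [15], because Eq. (10) is a Schmidt decomposition. The qubit has $d\ell^2=(d\eta^2/s^2+\eta^2d\phi^2)/4$ in every eigenstate, dark or bright. For the field in a bright state, the two nonzero components are

$$\mathcal G^{\rm field}_{\eta\eta}=\mathcal G_{\eta\eta}-s^2\langle f|\mathcal A|g\rangle^2=\mathcal G_{\eta\eta}-\frac{n^2(2-\eta^2)^2}{4s^2},$$

$$\mathcal G^{\rm field}_{\phi\phi}=\langle T^2\rangle-\gamma_+^2\langle f|T|f\rangle^2-\gamma_-^2\langle g|T|g\rangle^2-s^2\langle f|T|g\rangle^2=\mathcal G_{\phi\phi}-\eta^2n^2-\frac{\eta^4}{16}.$$

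The field therefore carries the entire leading divergence.

### B. Bright states of a general emitter

We return to the setting of Sec. II C. Convergence of the eigenvectors does not by itself control their derivatives, so we estimate these separately. The projector $P$ is analytic in $\eta<1$, because $\partial_\eta h=x$ is bounded relative to $h$ [16]. A bar denotes an average in $F$, and now $\Lambda=y\partial_y+\frac12$.

*The amplitude derivative.* Put $\Xi=\omega\sqrt s\,(\partial_\eta P)\Psi$. Differentiating $[h,P]=0$ gives $(h/\omega-\varepsilon)\Xi=-\Theta$, with $\Theta=(1-P)y\Psi$. By Eq. (15) and properties (i) and (ii), $\Theta\simeq_0\vartheta v$, where $\vartheta=(y-\bar y)F$. Applying $P_0$ and $R$ to this equation and adding the results, we find

$$(1-\varepsilon R)\,\Xi=\varepsilon^{-1}P_0\Theta-R\Theta.\tag{21}$$

The limit of Eq. (21) can be solved by a dilation. Let $G$ be the partner of $F$ in $D(F,G)=\varepsilon_*(F,0)$. The relations $[\Lambda,y]=y$ and $[\Lambda,\partial_y]=-\partial_y$ give

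$$D\big(\Lambda F,(\Lambda+2)G\big)=\big(\varepsilon_*\Lambda F+(4y+3\varepsilon_*)F,\;0\big).$$

The scalar product with $(F,G)$ shows that $\bar y=-3\varepsilon_*/4$. By Eq. (11), the function $\xi=-\Lambda F/4$ then satisfies

$$(1-\varepsilon_*R_0)\,\xi=\varepsilon_*^{-1}\pi_0\vartheta-R_0\vartheta,\qquad\langle F|\xi\rangle=0.\tag{22}$$

Subtracting Eq. (22) from Eq. (21) and using (iii) and (iv), we obtain

$$(1-\varepsilon R)\left[\Xi-J(\xi v)\right]=\Delta+O(s^{1/2}),$$

with $\Delta\in\mathcal N$ and $\|\Delta\|=O(s^{1/4})$. Because $R\Delta=0$, the vector $\Xi'=\Xi-J(\xi v)-\Delta$ obeys $(1-\varepsilon R)\Xi'=O(s^{1/2})$. Also $P\Xi'=O(s^{1/2})$, since $P\Xi=P\Delta=0$ and $\xi\perp F$. The operator $1-\varepsilon R$ has a uniformly bounded inverse on the range of $1-P$, so $\Xi'=O(s^{1/2})$. As $\omega\sqrt s=s^2/(2\eta)$, this proves

$$s^2(\partial_\eta P)\Psi\simeq_0-\tfrac12\Lambda F\,v.\tag{23}$$

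*The phase derivative.* We need a bound on $p^2\Psi$. Up to a constant matrix, $D^2$ is the oscillator Hamiltonian $y^2-\partial_y^2$. Hence $\partial_yD^{-1}$ is bounded, and $\|\partial_y^2D^{-1}u\|\le C(\|u\|+\|yu\|+\|\partial_yu\|)$. The operators $pP_0$ and $p^2P_0$ are uniformly bounded. Inserting Eq. (8) in $\Psi=\varepsilon R\Psi$ therefore gives

$$\|p\Psi\|=O(1),\qquad\|p^2\Psi\|\le C\left(1+\|x\Psi\|+\|p\Psi\|\right)=O(s^{-1/2}).$$

Thus $sN\Psi=y^2\Psi/2+O(s^{1/2})$. Equation (15) and properties (i) and (ii) yield

$$s\,(\partial_\phi P)\Psi\simeq_0-\tfrac i2\big(y^2-\overline{y^2}\big)F\,v.\tag{24}$$

*The tensor.* We take scalar products using (i) and the identity $\langle\Lambda F|y^2F\rangle=-\overline{y^2}$. Up to errors $O(s^{1/2})$,

$$s^4Q^{ab}_{\eta\eta}=\tfrac14\|\Lambda F\|^2\delta_{ab},\qquad s^2Q^{ab}_{\phi\phi}=\tfrac14\Big(\overline{y^4}-\overline{y^2}^{\,2}\Big)\delta_{ab},\qquad s^3Q^{ab}_{\eta\phi}=-\tfrac i4\,\overline{y^2}\,\delta_{ab}.\tag{25}$$

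The right sides do not depend on the emitter. The JCM is one of the systems covered, so their values can be read from Eq. (19) at $\eta\to1$. For every emitter with invertible $X$, and every $n\ge1$,

$$\boxed{\begin{aligned}s^4Q^{ab}_{\eta\eta}&=\frac{1+7n^2}8\,\delta_{ab}+O(s^{1/2}),\\ s^2Q^{ab}_{\phi\phi}&=\frac{3+26n^2}{16}\,\delta_{ab}+O(s^{1/2}),\\ 2i\,s^3Q^{ab}_{\eta\phi}&=\frac{5n}2\,\delta_{ab}+O(s^{1/2}).\end{aligned}}\tag{26}$$

For $d=1$, the three left sides have the same limits as $s^4\mathcal G_{\eta\eta}$, $s^2\mathcal G_{\phi\phi}$ and $s^3\mathcal B_{\eta\phi}$. This case includes each total-spin sector of an odd number of identical qubits.

### C. Dark states at every threshold

Now let $X$ be arbitrary, possibly singular. Choose any threshold, rescale it to 1, let $d$ be its multiplicity, and let $\eta\to1^-$. By Sec. II A, the dark states are the $d_k$ with $\mu_k\ge1$. Properties (i)–(iii) used only these explicit states, so they remain valid.

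With $\partial_\phi d_k=-iNd_k$, the QGT traced over the dark manifold is

$$\mathrm{Tr}\,Q_{\alpha\beta}=\sum_{kl}(\Gamma^{-1})_{lk}\,\langle\Pi\partial_\alpha d_k|\Pi\partial_\beta d_l\rangle .$$

The noncritical $d_k$ have bounded derivatives. For the critical ones, $\partial_\eta\theta_k=O(1/s)$, so Eq. (5) gives

$$s^2\partial_\eta d_k=-\tfrac12J(\Lambda\chi_0v_k)+O(s),\qquad s\,\partial_\phi d_k=-\tfrac i2J(y^2\chi_0v_k)+O(s).$$

The matrix $\Gamma^{-1}$ is bounded, and its critical block is $1+O(s^{1/2})$. By (i) and (iii), the trace is therefore $d$ times the expression in Eq. (25) with $F=\chi_0$. Up to errors $O(s^{1/2})$,

$$\boxed{\,s^4\,\mathrm{Tr}\,Q_{\eta\eta}=\frac d8,\qquad s^2\,\mathrm{Tr}\,Q_{\phi\phi}=\frac d8,\qquad2i\,s^3\,\mathrm{Tr}\,Q_{\eta\phi}=\frac d4.\,}\tag{27}$$

The dark-state singularity of the JCM thus recurs at every stage of the successive collapse, for both even and odd numbers of qubits.

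## IV. EXPERIMENTAL FEASIBILITY

The breakdown of photon blockade has been observed in circuit quantum electrodynamics [17], and adiabatic preparation of the one-qubit eigenstates is discussed in Refs. [6,7]. For qubits with real couplings, $h$ is a real differential operator, so Eq. (17) applies to every nondegenerate level. The mean and variance of the excitation number then give $\mathcal B_{\eta\phi}$ and $\mathcal G_{\phi\phi}$. A joint measurement of $x$ and of each qubit's $\sigma_x$ has classical Fisher information $4\mathcal G_{\eta\eta}$, again because the wave function is real. Full state tomography is not required.

The larger amplitudes of the bright states come with larger photon numbers. Near the critical point, $\langle a^\dagger a\rangle\sim5n/(2s)$ in a bright state and $\langle a^\dagger a\rangle\sim1/(4s)$ in the one-qubit dark state. Hence

$$\frac{\mathcal G_{\eta\eta}}{\langle a^\dagger a\rangle^4}\to32\quad\text{(dark)},\qquad\frac{\mathcal G_{\eta\eta}}{\langle a^\dagger a\rangle^4}\to\frac{2(1+7n^2)}{625\,n^4}\quad\text{(bright)}.$$

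At equal large photon number, the ordering found at equal drive is reversed. The dark-state metric is then 1250 times that of the first doublet.

These results concern a closed, resonant system. For general emitters they are asymptotic, and we have not estimated the constants in the remainders. The bright-state results apply at the first threshold and require an invertible $X$. For an even number of identical qubits, and at later thresholds, we have established only the dark-state law (27).

## V. CONCLUSIONS

We have obtained the QGT of every eigenstate of the driven JCM in closed form, and proved that its critical exponents and amplitudes hold for any finite resonant emitter with a nonzero critical drive. The driven Hamiltonian is congruent to a sum of undriven JCMs, and only the blocks with the lowest threshold become soft. The other blocks leave a correction of relative order $(1-\eta^2)^{1/4}$ through their dark states, which we have calculated for the energies. The geometric criticality reported for one qubit is therefore shared by a whole class of light–matter systems.
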